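\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\title{A Phase Transition for Quantum Query Speedups on Correlated Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aaronson and Ambainis conjectured that every quantum query algorithm can be simulated classically, with polynomial overhead, on most uniformly random inputs. Turturean recently proved this. We ask how strongly the input bits must be correlated before the simulation breaks down, and we find the threshold for two standard families of distributions. Our results are as follows:
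\begin{enumerate}
\item Let the input be drawn from a bounded-degree Markov random field whose pinnings satisfy a log-Sobolev inequality. Then $T$ quantum queries can be simulated on most inputs with $O(T^{6+\gamma})$ classical queries, for every $\gamma>0$.
\item For the hard-core model on graphs of maximum degree $\Delta$, this simulation holds at every fugacity below the tree uniqueness threshold $\lambda_c(\Delta)$. At every fugacity above it, simulating a single quantum query can require $n^{\Omega(1)}$ classical queries.
\item For Ising models of unbounded degree, polynomial simulation holds when the interaction matrix has spectral width below $1$, and fails in the same way at every width above $1$.
\item If the input bits are independent given a latent variable that shares $W$ nats of information with them, then $(1+W)\,\poly(T)$ classical queries suffice. The linear dependence on $W$ is optimal.
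\end{enumerate}
In both families, superpolynomial quantum speedups therefore appear at the same point at which approximate sampling becomes NP-hard.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A basic problem in quantum computing is to identify the inputs on which quantum algorithms can outperform classical ones by more than a polynomial factor. In the query model, several kinds of input are known to have too little structure for this. Total functions admit only polynomial speedups \cite{BBC01}. So do symmetric functions, as conjectured by Watrous \cite{AA14,Cha19,HLYZ26}. Podder, Yao and Ye \cite{PYY23} examined the symmetric case for algorithms of small bias. They also proved, for total symmetric Boolean functions, a version of the conjecture of Aaronson and Ambainis \cite{AA14} that uniformly random inputs admit only polynomial speedups. That conjecture has now been proved in full by Turturean \cite{Tur26}.

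These theorems leave a wide gap. At one end are independent bits, where there is no superpolynomial speedup. At the other end are carefully correlated distributions such as Forrelation \cite{Aar10,AA15}, where one quantum query is worth $n^{\Omega(1)}$ classical queries. To describe what lies in between, let $\mu$ be a distribution on $\Sigma^n$ for a finite alphabet $\Sigma$, and let $p:\Sigma^n\to[0,1]$. We write $D_\mu(p,\epsilon)$ for the least depth of a decision tree $\mathcal T$, with leaves labelled in $[0,1]$, such that
\[
\E_{x\sim\mu}\,|\mathcal T(x)-p(x)|\le\epsilon .
\]
By Markov's inequality, a tree with mean error $\epsilon\delta$ is $\epsilon$-accurate outside a set of measure $\delta$. By averaging, randomized algorithms do no better than trees.

\begin{question}[cf.\ \cite{GMNR26}]\label{q:main}
Which distributions $\mu$ satisfy $D_\mu(p,\epsilon)\le\poly(T/\epsilon)$ whenever $p$ is the acceptance probability of a $T$-query quantum algorithm?
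\end{question}

\subsection{Our Motivation and Contribution}

Spin systems are a natural setting for Question~\ref{q:main}, because a single parameter moves them from independence to strong global correlation. We focus on the following two.
\begin{itemize}
\item The \emph{hard-core model} on a graph with fugacity $\lambda>0$ gives the indicator vector $x$ of each independent set a probability proportional to $\lambda^{|x|}$. The uniqueness threshold for maximum degree $\Delta\ge3$ is
\[
\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}} .
\]
\item The \emph{Ising model} with a symmetric interaction matrix $J$ and field $h$ gives $x\in\{\pm1\}^n$ a probability proportional to $\exp(\frac12x^{\top}Jx+h^{\top}x)$. Its \emph{spectral width} is $\lambda_{\max}(J)-\lambda_{\min}(J)$.
\end{itemize}
Both the quantum and the classical algorithm know the model, and both have query access to all $n$ sites of one sample from it.

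Our first result extends the Aaronson--Ambainis simulation theorem to bounded-degree spin systems under the standard condition for optimal mixing (Definition~\ref{def:lsi}). The exponent of $T$ does not depend on the system. In all the statements, $T\ge1$ and $0<\epsilon<1$.

\begin{theorem}\label{th:mrf}
For all $\Delta,\alpha,\gamma>0$ there is a constant $C$ with the following property. Let $\mu$ be a Markov random field on a graph of maximum degree at most $\Delta$, and suppose that $\mu$ is $\alpha$-log-Sobolev under pinnings. Then the acceptance probability $p$ of every $T$-query quantum algorithm satisfies
\[
D_\mu(p,\epsilon)\le C\,(T^6/\epsilon^4)^{1+\gamma}.
\]
\end{theorem}

By Fact~\ref{fact:clv}, this covers all bounded-degree spin systems that are totally connected, marginally bounded and spectrally independent. Examples include matchings, and Ising models and colourings in the regimes treated in \cite{CLV21}. Our main results are the following two dichotomies.

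\begin{theorem}[Hard-core threshold]\label{th:hardcore}
Fix $\Delta\ge3$ and $\lambda>0$, and consider hard-core models $\mu$ with fugacity $\lambda$ on graphs of maximum degree at most $\Delta$.
\begin{enumerate}
\item[(a)] If $\lambda<\lambda_c(\Delta)$, then for every $\gamma>0$, every such $\mu$ and every $T$-query quantum algorithm, $D_\mu(p,\epsilon)=O_{\Delta,\lambda,\gamma}\big((T^6/\epsilon^4)^{1+\gamma}\big)$.
\item[(b)] If $\lambda>\lambda_c(\Delta)$, there are $c,\epsilon_0>0$ such that for all large $n$, some such $\mu$ on $n$ vertices and some one-query quantum algorithm have $D_\mu(p,\epsilon_0)\ge n^{c}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Spectral threshold]\label{th:ising}
Fix $\beta>0$, and consider Ising models $\mu$ of spectral width at most $\beta$, with arbitrary fields.
\begin{enumerate}
\item[(a)] If $\beta<1$, then for every such $\mu$ and every $T$-query quantum algorithm,
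\[
D_\mu(p,\epsilon)=O_\beta\Big(\frac{T^2}{\epsilon}\Big(\frac{T^4}{\epsilon^3}\Big)^{\frac{1+\beta}{1-\beta}}\Big).
\]
\item[(b)] If $\beta>1$, there are $c,\epsilon_0>0$ such that for all large $n$, some such $\mu$ on $n$ spins and some one-query quantum algorithm have $D_\mu(p,\epsilon_0)\ge n^{c}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:ising}(a) applies, for example, to the Sherrington--Kirkpatrick model at inverse temperature below $1/4$.

A phase transition does not produce a speedup by itself. Our last theorem shows that a mixture of product distributions allows a large speedup only if its latent variable carries a lot of information.

\begin{theorem}\label{th:wyner}
Let $X\in\B^n$ have distribution $\mu$. Suppose that its bits are conditionally independent given a random variable $S$ with mutual information $I(S;X)\le W$. Then every $T$-query quantum algorithm satisfies
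\[
D_\mu(p,\epsilon)\le(1+W)\,\poly(T/\epsilon).
\]
The factor $W$ cannot be replaced by $o(W)$, even for $T=1$ and constant $\epsilon$.
\end{theorem}

The least possible $W$ is Wyner's common information of the bits \cite{Wyn75}. Product distributions have $W=0$. Mixtures of i.i.d.\ distributions have $W\le\log(n+1)$, and any distribution on a promise set $P$ has $W\le\log|P|$. The Hopfield model with $r$ patterns has $W\le r\log(n+1)$ at every temperature.

All the upper bounds apply to algorithms of small bias. For instance, rounding a tree of mean error $\xi\delta$ at $1/2$ gives the following analogue of the Aaronson--Ambainis corollary of \cite{PYY23}, without any symmetry assumption.

\begin{corollary}
Let $\mu$, $\gamma$ and $C$ be as in Theorem~\ref{th:mrf}. Suppose that $T$ quantum queries compute a partial Boolean function $f$ with success probability $1/2+\xi$. Then for every $\delta\in(0,1)$, a deterministic algorithm with $C(T^6/(\xi\delta)^4)^{1+\gamma}$ queries computes $f$ outside a set of $\mu$-measure $\delta$.
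\end{corollary}

\subsection{Proof Techniques}

\subsubsection{The Upper Bounds}
A quantum algorithm assigns to each input a fractional certificate of total weight $O(T^2)$. It suffices to find a site whose \emph{expected} weight is $1/\poly(T)$, query it, and repeat. For independent bits such a site is supplied by Turturean's inequality. Its proof counts points in subcubes, and we do not know a version of it for dependent bits.

Instead, we condition on an auxiliary variable $Z$, after which the input is a local function of independent random seeds. For Markov random fields, $Z$ is the state of the Glauber dynamics a constant time earlier. For Ising models, $Z$ is the Hubbard--Stratonovich field. Turturean's inequality then gives a site that is heavy given $Z$.

The classical algorithm does not know $Z$, and the heavy site may depend on it. The main point is that hypercontractivity removes this dependence. A site whose expected weight is tiny stays light under almost every value of $Z$, with enough room to sum over all sites at once. Hence some site is heavy without any conditioning.

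\subsubsection{The Lower Bounds}
Above either threshold there are gadgets with two phases, and they can be linked so that the phases evaluate a circuit on a random input. We would like this circuit to sample a Forrelation instance. However, the classical algorithm can query every site, so it could read the answer from an internal wire. We therefore make the circuit run a secure multiparty protocol, with one party for each bit of the instance. A query to any site can then be simulated with $O(1)$ queries to the instance.

\subsubsection{The Relation to Common Information}
We first query informative bits until no single bit says much about $S$. The remaining input is then close to one fixed product distribution, in a sense strong enough to preserve both the quantum algorithm and a shallow tree for it.

\subsection{Related Work}
The closest work is Turturean's proof \cite{Tur26}. It builds on Reimer's butterfly lemma \cite{Rei00} and on the fractional-certificate approach of Lovett and Zhang \cite{LZ23}; see \cite{BDST26} for an exposition. Huffstutler, Miloschewsky and Podder \cite{HMP26} gave a short proof with $O(T^6)$ classical queries. Lemmas~\ref{lem:det} and~\ref{lem:product} below are Turturean's up to their formulation, and we prove them only for completeness. Girish, Mittal, Nehoran and Raz \cite{GMNR26} showed that the conjecture is equivalent to its versions for biased product distributions and for Hamming slices. We know of no earlier simulation theorem for general quantum algorithms on spin systems. For small promise sets, Theorem~\ref{th:wyner} is an average-case counterpart of a bound of Aaronson and Ben-David \cite{AB16}.

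The two thresholds are well known in approximate sampling. For the hard-core model, sampling is efficient below $\lambda_c(\Delta)$ \cite{Wei06,ALO20,CLV21} and NP-hard above it \cite{Sly10,GGSVY14,GSV16}. For the spectral width, see \cite{BB19,EKZ22} below $1$ and \cite{Kun24,GKK24} above $1$. We use the functional inequalities from the first side and the gadgets from the second. The Gaussian decomposition in Section~\ref{sec:spectral} follows Bauerschmidt and Bodineau \cite{BB19}. The randomness of Glauber dynamics has also been used as a product space in learning theory \cite{FYYZ26}. Protecting the wires of a circuit by multiparty computation is the idea behind private circuits \cite{ISW03}.

\subsection{Organization}
Section~\ref{sec:pre} collects definitions and known facts. Section~\ref{sec:upper} proves Theorem~\ref{th:mrf} and part (a) of both dichotomies. Section~\ref{sec:lower} proves part (b) of both. Section~\ref{sec:wyner} proves Theorem~\ref{th:wyner}, and Section~\ref{sec:conclusion} concludes.

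\section{Preliminary}\label{sec:pre}

Logarithms are natural. For a vector $w$ and a set $S$, we write $w(S)=\sum_{i\in S}w_i$. For $\omega\in\B^m$, the string $\omega^S$ is $\omega$ with the bits in $S$ flipped, and $\bar\omega=\omega^{[m]}$.

\subsection{Query Models}
Identify $\Sigma$ with a cyclic group, and let $O_x|i,b\rangle=|i,b+x_i\rangle$. A $T$-query quantum algorithm prepares
\[
\psi^x=U_TO_xU_{T-1}\cdots U_1O_xU_0|0\rangle
\]
and accepts with probability $p(x)=\|\Pi\psi^x\|^2$, where $\Pi$ is a projection. For two-letter alphabets we use the equivalent phase query $|i\rangle\mapsto x_i|i\rangle$ when the letters are written as $\pm1$.

\subsection{Complexity Measures}

\begin{definition}[Fractional certificate]
Let $F$ be a real function on a subset of a product space with $m$ coordinates. A \emph{certificate} for $F$ assigns to each point $x$ a vector $w(x)\in[0,\infty)^m$ such that, for all $x$ and $y$,
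\[
|F(x)-F(y)|\le\sum_{i:\,x_i\ne y_i}w_i(x).
\]
Its \emph{cost} is $\sup_x\|w(x)\|_1$.
\end{definition}

The next lemma is a form of the hybrid argument \cite{BBBV97}.

\begin{lemma}\label{lem:cert}
The acceptance probability of a $T$-query quantum algorithm has a certificate of cost at most $12T^2$ with entries in $[0,1]$.
\end{lemma}
\begin{proof}
Let $\psi^x_t$ be the state just before the $t$-th query. Let $V_t$ be the part of the algorithm after that query, run on $x$, and let $\phi_t=V_t^\dagger\Pi\psi^x$. Given $y$, let $P$ project onto the query indices where $x$ and $y$ differ. Put
\[
a=\sum_t\|P\psi_t^x\|,\qquad b=\sum_t\|P\phi_t\|.
\]
We have $O_y-O_x=P(O_y-O_x)P$, and this operator has norm at most $2$. By telescoping, $\|\psi^y_t-\psi^x_t\|\le2\sum_{s<t}\|P\psi^x_s\|$. Hence $\|P\psi_t^y\|\le2a$ and $\|\psi^y-\psi^x\|\le2a$.

Since $\psi^y-\psi^x=\sum_tV_t(O_y-O_x)\psi_t^y$, we get $|\langle\Pi\psi^x,\psi^y-\psi^x\rangle|\le4ab$. Therefore
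\[
|p(y)-p(x)|\le8ab+4a^2\le8a^2+4b^2 .
\]
Let $P_i$ project onto the query index $i$. By the Cauchy--Schwarz inequality,
\[
w_i(x)=8T\sum_t\|P_i\psi^x_t\|^2+4T\sum_t\|P_i\phi_t\|^2
\]
is a certificate, and its cost is at most $12T^2$. Since $p\in[0,1]$, we may replace $w_i$ by $\min\{w_i,1\}$.
\end{proof}

\begin{remark}
Our upper bounds use nothing else about quantum algorithms. A degree-$d$ polynomial $p:\B^n\to[0,1]$ has a certificate of cost $O(d^2)$, by a result of Agarwal and Ben-David (see \cite[Section 1.2]{Tur26}). So the upper bounds also hold for such polynomials, with $d$ in place of $T$.
\end{remark}

\subsection{Spin Systems}
A \emph{pinning} of $\mu$ is the law $\nu$ of the remaining \emph{free} sites after conditioning a set of sites, possibly empty, on values of positive probability. We call $\mu$ a \emph{Markov random field} on a graph $G$ if, for each site $v$, the law of $x_v$ given all other sites depends only on the neighbours of $v$. A pinning is then a Markov random field on an induced subgraph of $G$.

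In the \emph{Glauber dynamics} of $\nu$, each free site has a Poisson clock of rate $1$. When its clock rings, the site is resampled from its conditional law. We write $P_t$ for the semigroup of this chain, and $\Ent(g)=\E[g\log g]-\E g\log\E g$.

\begin{definition}\label{def:lsi}
We call $\mu$ \emph{$\alpha$-log-Sobolev under pinnings} if every pinning $\nu$ and every function $g$ satisfy
\[
\alpha\Ent_\nu(g^2)\le\sum_{v}\E_\nu\big[\Var_\nu(g\mid x_{-v})\big].
\]
\end{definition}

\begin{Fact}[Lemma 3.1 and Theorem 3.5 in \cite{DS96}]\label{fact:hyper}
Suppose that $\nu$ satisfies the inequality in Definition~\ref{def:lsi}. Let $1<r<2$ and $t=\frac1{4\alpha}\log\frac1{r-1}$. Then every $g$ satisfies $\|P_tg\|_2\le\|g\|_r$ and $\Var_\nu(P_tg)\le(r-1)\Var_\nu(g)$.
\end{Fact}

\begin{Fact}[\cite{CLV21}]\label{fact:clv}
For all $\Delta,b,\eta>0$ there is $\alpha>0$ such that every totally connected, $b$-marginally bounded, $\eta$-spectrally independent spin system on a graph of maximum degree at most $\Delta$ is $\alpha$-log-Sobolev under pinnings. In particular, for $\lambda<\lambda_c(\Delta)$ this holds for all hard-core models on such graphs, with $\alpha=\alpha(\Delta,\lambda)>0$.
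\end{Fact}

The cited paper proves approximate tensorization of entropy under these hypotheses, which are closed under pinning. The log-Sobolev inequality follows from the single-site inequality, since the marginals are bounded.

\begin{Fact}[\cite{BE85}]\label{fact:be}
Let $Z\in\mathbb R^n$ have density $e^{-V}$ with $\nabla^2V\succeq\rho I$ and $\rho>0$. Then smooth functions $F$ satisfy $\rho\Var(F)\le\E|\nabla F|^2$ and $\rho\Ent(F^2)\le2\E|\nabla F|^2$.
\end{Fact}

\begin{Fact}[Theorem 2.1 in \cite{Sly10}, extended to all $\lambda>\lambda_c(\Delta)$ in \cite{GGSVY14,GSV16}]\label{fact:sly}
Let $\Delta\ge3$ and $\lambda>\lambda_c(\Delta)$. There are constants $\vartheta>0$ and $0<q^-<q^+<1$ with the following property. For all large $m$ there is a graph on $O(m)$ vertices, of maximum degree $\Delta$, with $\Theta(m^\vartheta)$ left terminals and equally many right terminals, all of degree $\Delta-1$. Its hard-core configuration has a phase $Y\in\{\pm\}$ such that, for both values of $y$:
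\begin{enumerate}
\item $\Pr[Y=y]\ge1/m$.
\item Given $Y=y$, each configuration of the terminals has probability $1\pm m^{-2\vartheta}$ times its probability under the product law that occupies left terminals with probability $q^y$ and right terminals with probability $q^{-y}$.
\end{enumerate}
\end{Fact}

\subsection{Miscellaneous}
Let $M$ be a power of two, and let $H$ be the orthogonal $M\times M$ Hadamard matrix. For $z\in\{\pm1\}^{2M}$ put
\[
\Phi(z)=\frac1M\sum_{i,j\le M}z_iH_{ij}z_{M+j}.
\]
Let $\mathcal F$ be the law of $(\sgn g,\sgn Hg)$ for a standard Gaussian vector $g\in\mathbb R^M$. Then $\E[z_iz_{M+j}]=\frac2\pi\arcsin H_{ij}$ under $\mathcal F$, so $\E_{\mathcal F}\Phi\ge2/\pi$. Under the uniform distribution, $\E\Phi=0$.

\begin{Fact}[\cite{Aar10,AA15}]\label{fact:forr}
There is a one-query quantum algorithm that accepts $z$ with probability $(1+\Phi(z))/2$. A randomized algorithm with at most $M^{1/5}$ queries distinguishes $\mathcal F$ from the uniform distribution with advantage $o(1)$.
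\end{Fact}

\begin{Fact}[\cite{BGW88}; see \cite{AL17} for a full proof]\label{fact:bgw}
Suppose that a circuit of size $\poly(N)$ maps the inputs of $N$ parties to one output for each party. Then the parties can compute their outputs by a protocol that uses uniformly random bits and has total circuit size $\poly(N)$. Moreover, for every set $I$ of fewer than $N/2$ parties, the law of their joint view depends only on the inputs and outputs of the parties in $I$.
\end{Fact}

\section{The Classical Simulation of Quantum Algorithms on Spin Systems}\label{sec:upper}

\subsection{The Product Case}
The two lemmas of this subsection come from \cite{Tur26}. The proof of the first follows \cite{HMP26}.

\begin{lemma}\label{lem:det}
Let $A\subseteq\B^m$, and let $\partial A$ be the set of cube edges leaving $A$. For each $\omega\in A$, choose $B_\omega\subseteq[m]$ such that $\omega^S\in A$ for all $S\subseteq B_\omega$. Put
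\[
r_\omega=\min\{|S|:\ S\cap B_\omega=\emptyset,\ \bar\omega^{S}\in A\}.
\]
Then $\sum_{\omega\in A}r_\omega\le|\partial A|$.
\end{lemma}
\begin{proof}
Consider the $A\times A$ matrix $N_{\omega\zeta}=\prod_{j:\,\omega_j=\zeta_j}t_j$. Let $e_j$ be the number of edges inside $A$ in direction $j$. For such an edge $\{\omega,\omega^{\{j\}}\}$, subtracting $t_j$ times row $\omega^{\{j\}}$ from row $\omega$ leaves a row divisible by $1-t_j^2$. The edges in one direction are disjoint, so $\prod_j(1-t_j^2)^{e_j}$ divides $\det N$.

Now set every $t_j=t$. Then $\det N$ is monic of degree $m|A|=2\sum_je_j+|\partial A|$. Hence it vanishes at $t=0$ to order at most $|\partial A|$.

Let $L$ have entries $L_{\omega,\omega^S}=(-t)^{|S|}$ for $S\subseteq B_\omega$, and $0$ elsewhere. At $t=0$ it is the identity, so $\det(LN)$ and $\det N$ vanish to the same order. The entry $(LN)_{\omega\zeta}$ is zero unless $\zeta=\bar\omega^S$ with $S\cap B_\omega=\emptyset$, and in that case it equals $t^{|S|}(1-t^2)^{|B_\omega|}$. So row $\omega$ of $LN$ is divisible by $t^{r_\omega}$, and the lemma follows.
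\end{proof}

\begin{lemma}\label{lem:product}
Let $U=(U_1,\dots,U_m)$ have independent coordinates, and let $U'$ be an independent copy. Let $F$ have a certificate $c$ on a set of full measure, and put $\bar c=\E\,c(U)$. Then
\[
\big(\E|F(U)-F(U')|\big)^3\le6\,\|\bar c\|_1\,\|\bar c\|_2^2 .
\]
\end{lemma}
\begin{proof}
First let $F$ be defined on $\B^m$, and put $s(\omega)=\langle c(\omega),c(\bar\omega)\rangle$. If $s(\omega)=0$, some point agrees with $\omega$ on the support of $c(\omega)$ and with $\bar\omega$ on the support of $c(\bar\omega)$. Then $F(\omega)=F(\bar\omega)$. We read $0/0$ as $0$ below.

Fix $\tau$, and let $A=\{F>\tau\}$. Suppose that $a=F(\omega)-\tau$ and $b=\tau-F(\bar\omega)$ are both positive, and choose
\[
B_\omega=\{j:\ c_j(\bar\omega)>s(\omega)/a\}.
\]
By the definition of $s(\omega)$, we have $\sum_{j\in B_\omega}c_j(\omega)<a$. So $B_\omega$ is admissible in Lemma~\ref{lem:det}. If $\bar\omega^S\in A$ and $S\cap B_\omega=\emptyset$, the certificate at $\bar\omega$ gives $b\le|S|\,s(\omega)/a$. Thus $r_\omega\ge ab/s(\omega)$. For all other $\omega\in A$, take $B_\omega=\emptyset$.

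Applying Lemma~\ref{lem:det} and integrating over $\tau$ gives
\[
\sum_{\omega:\,F(\omega)>F(\bar\omega)}\frac{(F(\omega)-F(\bar\omega))^3}{6\,s(\omega)}
\le\sum_{\text{edges }\{\omega,\zeta\}}|F(\omega)-F(\zeta)|\le\frac12\sum_\omega\|c(\omega)\|_1 .
\]
In other words, $\E_\omega\big[|F(\omega)-F(\bar\omega)|^3/s(\omega)\big]\le6\,\E_\omega\|c(\omega)\|_1$.

In general, fix $U$ and $U'$. Let $U_\omega$ take its $j$-th coordinate from $U$ if $\omega_j=0$, and from $U'$ otherwise. Apply the last inequality to $\omega\mapsto F(U_\omega)$. For each $\omega$, the pair $(U_\omega,U_{\bar\omega})$ has the law of $(U,U')$. So with $s=\langle c(U),c(U')\rangle$ we obtain
\[
\E\big[|F(U)-F(U')|^3/s\big]\le6\|\bar c\|_1 .
\]
By H\"older's inequality, $(\E|F(U)-F(U')|)^3$ is at most the left side times $\E s=\|\bar c\|_2^2$.
\end{proof}

\subsection{The Reduction to Heavy Sites}
Write $\sigma_\nu(p)=\E|p(X)-p(X')|$ for independent $X,X'\sim\nu$.

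\begin{definition}
We say that $\mu$ has \emph{$(C,\theta)$-heavy sites} if the following holds for every pinning $\nu$. Whenever $p$ has a certificate $w$ on the support of $\nu$, with entries in $[0,1]$ and cost at most $K$,
\[
\sigma_\nu(p)^3\le CK^2\eta^\theta,\qquad\text{where }\eta=\max_{i\text{ free}}\E_\nu w_i .
\]
\end{definition}

By Lemma~\ref{lem:product}, product distributions have $(6,1)$-heavy sites.

\begin{lemma}\label{lem:tree}
Suppose that $\mu$ has $(C,\theta)$-heavy sites, and let $K=12T^2$. Then every $T$-query quantum algorithm satisfies
\[
D_\mu(p,\epsilon)\le\frac{2K}{\epsilon}\Big(\frac{8CK^2}{\epsilon^3}\Big)^{1/\theta}.
\]
\end{lemma}
\begin{proof}
Take $w$ from Lemma~\ref{lem:cert}. Its free entries form a certificate under any pinning. Put $\eta_0=(\epsilon^3/(8CK^2))^{1/\theta}$, and let $\nu$ be the pinning given by the answers so far. If $\sigma_\nu(p)\le\epsilon/2$, stop and output $\E_\nu p$. Otherwise some free site $i$ has $\E_\nu w_i\ge\eta_0$, and we query it.

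This tree has mean error at most $\epsilon/2$. On input $x$, the weights $w_i(x)$ of the queried sites sum to at most $K$. Each query adds at least $\eta_0$ to this sum in conditional expectation, so the expected number of queries is at most $K/\eta_0$. Cutting the tree at depth $2K/(\epsilon\eta_0)$ adds at most $\epsilon/2$ to the error.
\end{proof}

The next lemma applies the product inequality after conditioning.

\begin{lemma}\label{lem:cond}
Let $Y=\Psi(Z,U)$ have law $\nu$, where the coordinates of $U$ are independent given $Z$. Suppose that $\E\Var(g(Y)\mid Z)\ge\rho\Var_\nu(g)$ for all $g$. Suppose also that $u\mapsto p(\Psi(z,u))$ has a certificate whose mean given $Z=z$ is $\bar c(z)$. Then
\[
\rho^3\sigma_\nu(p)^3\le6\ \E\|\bar c(Z)\|_1\cdot\E\|\bar c(Z)\|_2^2 .
\]
\end{lemma}
\begin{proof}
Let $Y'$ be a conditionally independent copy of $Y$ given $Z$. For a $\B$-valued function $g$,
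\[
\E|g(Y)-g(Y')|=2\,\E\Var(g(Y)\mid Z)\ge2\rho\Var_\nu(g)=\rho\,\sigma_\nu(g).
\]
Integrating over the level sets of $p$ gives $\E|p(Y)-p(Y')|\ge\rho\,\sigma_\nu(p)$. By Lemma~\ref{lem:product}, the left side is at most $\E\big[(6\|\bar c(Z)\|_1\|\bar c(Z)\|_2^2)^{1/3}\big]$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{The Bounded-Degree Case}

\begin{lemma}\label{lem:mrf}
Let $\mu$ be as in Theorem~\ref{th:mrf}. For every $\theta\in(0,1)$, it has $(C,\theta)$-heavy sites with $C=C(\Delta,\alpha,\theta)$.
\end{lemma}
\begin{proof}
Fix $\nu,p,w,K$ and $\eta$ as in the definition. Choose $r\in(1,\sqrt2)$ with $2/r^2=1+\theta$, and take $t$ from Fact~\ref{fact:hyper}. Let $Z\sim\nu$, and let $Y$ be the result of running the Glauber dynamics from $Z$ for time $t$. Then $Y\sim\nu$, and
\[
\E\Var(g(Y)\mid Z)=\Var_\nu(g)-\Var_\nu(P_tg)\ge\tfrac12\Var_\nu(g).
\]

\emph{The seeds.} Let $U_v$ consist of the times in $[0,t]$ at which the clock of $v$ rings, each with an independent uniform mark. At a ring, the new value of $v$ is a fixed function of the mark and of the current values of the neighbours. Almost surely no two rings coincide. Thus $Y=\Psi(Z,U)$, where the $U_v$ are independent of each other and of $Z$.

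Let $R_i(u)$ be the set of endpoints of walks $i=v_0,v_1,\dots,v_\ell$, with $\ell\ge0$, for which $v_0,\dots,v_{\ell-1}$ ring at some times $s_0>\dots>s_{\ell-1}$. Tracing the value of $i$ backwards in time inspects only the seeds in $R_i(u)$. Hence $\Psi(z,u')_i=\Psi(z,u)_i$ whenever $u'$ agrees with $u$ on $R_i(u)$. It follows that
\[
c_j(z,u)=\sum_iw_i(\Psi(z,u))\,\mathbf 1[j\in R_i(u)]
\]
is a certificate for $u\mapsto p(\Psi(z,u))$.

There are at most $\Delta^\ell$ walks of length $\ell$ from $i$. For each of them, the expected number of admissible sequences of times is $t^\ell/\ell!$. Writing $d(i,j)$ for the graph distance, we get
\[
\E|R_i|\le e^{\Delta t},\qquad \Pr[j\in R_i]\le\pi(d(i,j)),\quad\text{where }\pi(d)=e^{\Delta t}\frac{(\Delta t)^d}{d!}.
\]

\emph{The first moment.} The set $R_i$ depends only on the ring times. Every update preserves $\nu$, so $Y$ has law $\nu$ even conditionally on these times. Therefore
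\begin{equation}\label{eq:first}
\E\|\bar c(Z)\|_1=\sum_i\E_\nu[w_i]\;\E|R_i|\le e^{\Delta t}K .
\end{equation}

\emph{The second moment.} Put $a_i(z)=\big(P_t(w_i^r)(z)\big)^{1/r}$ and $\kappa_{ij}=\pi(d(i,j))^{1-1/r}$, with $\kappa_{ij}=0$ for sites in different components. H\"older's inequality gives $\bar c_j(z)\le\sum_i\kappa_{ij}a_i(z)$. The matrix $\kappa$ is symmetric and nonnegative, and its row sums are at most
\[
\Lambda=\sum_{d\ge0}\Delta^d\pi(d)^{1-1/r}<\infty .
\]
So its operator norm is at most $\Lambda$, and $\|\bar c(z)\|_2^2\le\Lambda^2\sum_ia_i(z)^2$. By Jensen's inequality, Fact~\ref{fact:hyper} and $w_i\le1$,
\[
\E\,a_i(Z)^2\le\|P_t(w_i^r)\|_2^{2/r}\le\|w_i^r\|_r^{2/r}=\big(\E_\nu w_i^{r^2}\big)^{2/r^2}\le(\E_\nu w_i)^{1+\theta}.
\]
Summing over $i$ gives
\begin{equation}\label{eq:second}
\E\|\bar c(Z)\|_2^2\le\Lambda^2K\eta^\theta .
\end{equation}
Lemma~\ref{lem:cond} with \eqref{eq:first} and \eqref{eq:second} now yields $\sigma_\nu(p)^3\le48e^{\Delta t}\Lambda^2K^2\eta^\theta$.
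\end{proof}

Theorem~\ref{th:mrf} follows from Lemmas~\ref{lem:tree} and~\ref{lem:mrf} with $1/\theta=1+\gamma$. Together with Fact~\ref{fact:clv}, it gives Theorem~\ref{th:hardcore}(a).

\subsection{The Spectral Case}\label{sec:spectral}

\begin{lemma}\label{lem:spectral}
An Ising model of spectral width at most $\beta<1$ has $(C,\theta)$-heavy sites with $C=6(1-\beta)^{-3}$ and $\theta=\frac{1-\beta}{1+\beta}$.
\end{lemma}
\begin{proof}
Adding a multiple of the identity to $J$ does not change the model, so we may assume that $0\preceq J\preceq\beta I$. A pinning changes the field and replaces $J$ by a principal submatrix. Hence every pinning $\nu$ has the same form.

Let $Y\sim\nu$ and $Z=J^{1/2}Y+\mathcal N(0,I)$. The joint density is proportional to
\[
\exp\big(h^\top y+z^\top J^{1/2}y-|z|^2/2\big).
\]
So the spins are independent given $Z$. The density of $Z$ is $e^{-V}$, where up to a constant
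\[
V(z)=|z|^2/2-\sum_i\log\cosh\big(h_i+(J^{1/2}z)_i\big).
\]
In particular $\nabla^2V\succeq(1-\beta)I$. For a function $g$, put $F(z)=\E[g(Y)\mid Z=z]$. Then
\[
\nabla F(z)=J^{1/2}\Cov(g(Y),Y\mid Z=z).
\]

\emph{The variance.} Given $Z$, the spins are uncorrelated and have variance at most $1$. So $|\nabla F|^2\le\beta\Var(g(Y)\mid Z)$ by Bessel's inequality. Fact~\ref{fact:be} gives $\Var(F)\le\frac{\beta}{1-\beta}\E\Var(g(Y)\mid Z)$. By the law of total variance,
\begin{equation}\label{eq:gap}
\E\Var(g(Y)\mid Z)\ge(1-\beta)\Var_\nu(g).
\end{equation}

\emph{Rare events.} Now let $0\le g\le1$ with $g\not\equiv0$. Reweight the conditional law of $Y$ by $g/F$. The new law has relative entropy at most $\log(1/F)$ with respect to the old one, which is a product. By Pinsker's inequality in each coordinate and superadditivity of relative entropy, the mean of $Y$ moves by a vector of squared length at most $2\log(1/F)$. This vector is $\Cov(g(Y),Y\mid Z)/F$. Hence
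\[
|\nabla F|^2\le2\beta F^2\log(1/F).
\]
Put $\kappa=\beta/(1-\beta)$. For $r\in[1,2]$, Fact~\ref{fact:be} applied to $F^{r/2}$ gives
\[
\Ent(F^r)\le\kappa r^2\,\E[F^r\log(1/F)].
\]
In terms of $\varphi(r)=\log\E F^r$, this says that $r\varphi'-\varphi\le-\kappa r^2\varphi'$. Thus $\varphi(r)(1+\kappa r)/r$ is nonincreasing. Comparing $r=1$ with $r=2$ gives
\begin{equation}\label{eq:sse}
\E F^2\le(\E_\nu g)^{2/(1+\beta)}=(\E_\nu g)^{1+\theta}.
\end{equation}

Finally, apply Lemma~\ref{lem:cond} with $U=Y$ and $\bar c_i(Z)=\E[w_i(Y)\mid Z]$. By \eqref{eq:gap}, we may take $\rho=1-\beta$. We have $\E\|\bar c(Z)\|_1\le K$, and \eqref{eq:sse} gives $\E\|\bar c(Z)\|_2^2\le K\eta^\theta$.
\end{proof}

Theorem~\ref{th:ising}(a) follows from Lemmas~\ref{lem:tree} and~\ref{lem:spectral}.

\section{The Quantum Speedup Beyond the Thresholds}\label{sec:lower}

\subsection{The Gadgets}
We treat both families through one definition.

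\begin{definition}\label{def:gadget}
A class of two-spin models \emph{has gadgets} if there are two distributions $Q^+,Q^-$ of full support on a finite set of \emph{port states}, and constants $\kappa,a_1,c_0>0$ and $a_0$, for which the following holds. For all large $k$ there is a model on $\poly(k)$ sites, with $k$ disjoint sets of sites called \emph{ports}, and a \emph{phase} $Y\in\{\pm1\}$ jointly distributed with the configuration, such that:
\begin{enumerate}
\item[(G1)] Each phase has probability at least $1/\poly(k)$.
\item[(G2)] Given $Y=y$, the probability of each tuple of port states is within a factor $e^{\pm1/k}$ of its probability under $(Q^y)^{\otimes k}$.
\item[(G3)] Ports of different copies of the gadget can be joined by a positive or a negative \emph{link}. A link multiplies the weight of a configuration by a function $\psi_\pm$ of the two port states, and
\[
\E_{Q^y\otimes Q^{y'}}\psi_\pm=c_0e^{\pm\kappa yy'} .
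\]
The resulting model belongs to the class if each port is used at most once.
\item[(G4)] Each port has a marked site whose $\pm1$-valued spin has mean $a_0+a_1y$ under $Q^y$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:gadgets}
The classes in Theorem~\ref{th:hardcore}(b) and Theorem~\ref{th:ising}(b) have gadgets.
\end{lemma}
\begin{proof}
\emph{The hard-core model.} Use Fact~\ref{fact:sly} with $m$ a large enough polynomial in $k$. A port consists of one left and one right terminal, and the left one is marked. This gives (G1), (G2) and (G4).

A negative link adds one edge between the two left terminals and one between the two right terminals. Its mean weight is $(1-(q^+)^2)(1-(q^-)^2)$ for equal phases and $(1-q^+q^-)^2$ for opposite phases. The second number exceeds the first by $(q^+-q^-)^2>0$. A positive link joins each left terminal to the other right terminal, which exchanges the two numbers. All degrees remain at most $\Delta$, so (G3) holds.

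\emph{The Ising model.} Choose $\beta_0>1$ and $\zeta>0$ with $\beta_0+2\zeta\le\beta$. The gadget is the Curie--Weiss model $J=\frac{\beta_0}m\mathbf 1\mathbf 1^\top$ on $m=k^7$ spins, and each port is a single spin. Given the configuration $x$, draw $\phi\sim\mathcal N\big(\frac{\beta_0}{m}\sum_ix_i,\frac{\beta_0}{m}\big)$, and set $Y=\sgn\phi$. By symmetry, (G1) holds.

Given $\phi$, the spins are independent with mean $\tanh\phi$. The density of $\phi$ is proportional to $e^{-mf(\phi)}$, where $f(\phi)=\phi^2/(2\beta_0)-\log\cosh\phi$. Since $\beta_0>1$, the function $f$ has exactly two minimizers $\pm\phi_*$, and both are nondegenerate. Therefore $|\phi-Y\phi_*|\le m^{-1/3}$ except with probability $e^{-\Omega(m^{1/3})}$.

Let $Q^y$ have mean $y\tanh\phi_*$, which gives (G4). Outside the exceptional event, the probability of a tuple of port states is within a factor $\exp(\pm2km^{-1/3})=\exp(\pm2k^{-4/3})$ of its probability under $(Q^y)^{\otimes k}$. The latter is at least $e^{-O(k)}$, so the exceptional event is negligible and (G2) holds.

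A link is a coupling of strength $\pm\zeta$. Its mean weight is $\cosh\zeta\pm yy'\tanh^2(\phi_*)\sinh\zeta$, which has the required form. The links form a matching, so the final interaction matrix has its spectrum in $[-\zeta,\beta_0+\zeta]$. This gives (G3).
\end{proof}

\subsection{The Construction}
Fix a class that has gadgets. Let $M$ be a large power of two. All asymptotics refer to $M\to\infty$.

\paragraph{A private sampler.}
Consider a circuit that draws a uniform bit $b$ and a string $z\in\{\pm1\}^{2M}$. If $b=0$, then $z$ is uniform. If $b=1$, then the law of $z$ is within total variation distance $O(1/M)$ of $\mathcal F$. Such a circuit of size $\poly(M)$ exists, since it suffices to generate each Gaussian to within $M^{-3}$, with failure probability $M^{-3}$, by table lookup.

Give each of $2M$ parties a uniformly random string. Apply Fact~\ref{fact:bgw} to the function that runs this circuit on the XOR of the strings and outputs $z_i$ to party $i$. Write the whole protocol as one circuit $\Gamma$ of size $\poly(M)$, made of NAND gates of fan-out at most two. The inputs of $\Gamma$ are uniform bits. Every wire is a function of the view of one party, which we call its owner, and each $z_i$ is carried by a wire.

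The strings of any proper subset of the parties are independent of the XOR, and hence of $(b,z)$. Fact~\ref{fact:bgw} therefore gives the following property.
\begin{equation}\label{eq:private}
\text{If $|I|<M$, the law of the wires owned by $I$, given $(b,z)$, depends only on $z_I$.}
\end{equation}

\paragraph{An energy function.}
Introduce a $\pm1$ variable $Y_v$ for each wire $v$, and a reference variable $Y_e$ for each gate $e$. Number the gates $1,2,\dots$. Give each of these variables $Y_a$ a twin $Y_{a'}$, and let $S=\poly(M)$ be the total number of variables. For a gate $e$ with input wires $u,v$ and output wire $o$, put $E_e=(Y_u+Y_v+2Y_o-Y_e)^2$. Define
\[
E(Y)=\sum_eE_e+\sum_e(Y_e-Y_{e+1})^2+\sum_a(Y_a+Y_{a'})^2,
\]
where the second sum is over consecutive gates.

Suppose that all reference variables equal $R$, and read wire $v$ as the bit $\hat v=(1+RY_v)/2$. Then
\[
E_e=(2\hat u+2\hat v+4\hat o-5)^2\ge1,
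\]
with equality exactly when $\hat o=\mathrm{NAND}(\hat u,\hat v)$. In any assignment, $E_e$ is the square of an odd integer. So the minimizers of $E$ are exactly the assignments in which all reference variables have a common sign $R$, twins are opposite, and the wires form an evaluation of $\Gamma$. Every other assignment has energy larger by at least $1$. Moreover,
\[
E(Y)=E_0-\sum_{a<c}A_{ac}Y_aY_c ,
\]
where the $A_{ac}$ are integers, and each variable occurs with total coefficient $O(1)$ in absolute value.

\paragraph{The model.}
Take one gadget with $k=S^3$ ports for each variable. Join the gadgets $a$ and $c$ by $S^2|A_{ac}|$ links of sign $\sgn A_{ac}$. Each gadget uses only $O(S^2)$ ports, so it keeps an unused one. Let $\mu$ be the resulting model. It belongs to the class and has $n=\poly(M)$ sites.

We compare $\mu$ with the following distribution $\hat\mu$.
\begin{enumerate}
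\item Evaluate $\Gamma$ on a uniform input, which defines $(b,z)$. Choose an independent uniform sign $R$, and let the phases be the corresponding minimizer of $E$.
\item For each link between gadgets $a$ and $c$, independently draw its two port states $(\tau,\tau')$ with probability proportional to $Q^{Y_a}(\tau)Q^{Y_c}(\tau')\psi_\pm(\tau,\tau')$. Independently draw each unused port of gadget $a$ from $Q^{Y_a}$.
\item Independently in each gadget, draw the other sites from their law in an isolated gadget, given its phase and its port states.
\end{enumerate}

\begin{lemma}\label{lem:close}
The total variation distance between $\mu$ and $\hat\mu$ is $o(1)$.
\end{lemma}
\begin{proof}
Extend $\mu$ to configurations and phases, by taking the product of the joint laws of the gadgets and reweighting it by the links. In each gadget, replace the law of the ports given $Y=y$ by $(Q^y)^{\otimes k}$. Keep the law of the phase, and keep the law of the other sites given the phase and the ports. By (G2), this changes every probability by a factor within $e^{\pm2S/k}=1\pm o(1)$.

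In the new distribution, the sites given the phases are drawn exactly as in steps 2 and 3. Let $\pi$ be the law of the phase of an isolated gadget. By (G3), the phases have probability proportional to
\[
e^{-\kappa S^2E(Y)}\prod_a\pi(Y_a).
\]
In a minimizer, twins are opposite, so the product equals $(\pi(1)\pi(-1))^{S/2}$. Hence all minimizers have the same weight. By (G1), the other assignments together have relative weight at most $2^S\poly(k)^Se^{-\kappa S^2}=o(1)$. So the phases are within $o(1)$ of a uniformly random minimizer, which is step 1.
\end{proof}

\subsection{The Quantum Case}
For $i\le2M$, let $s_i$ be the marked spin of an unused port in the gadget of the wire that carries $z_i$. By Fact~\ref{fact:forr}, one quantum query achieves the acceptance probability $p=(1+\Phi(s))/2$.

\begin{lemma}\label{lem:qgap}
Under $\hat\mu$, we have $\E[p\mid b=1]-\E[p\mid b=0]\ge a_1^2/\pi-o(1)$.
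\end{lemma}
\begin{proof}
Given the phases, the $s_i$ are independent, with means $a_0+a_1Rz_i$ by (G4). Since $R$ is uniform and independent of $(b,z)$, for $i\ne j$ we get
\[
\E[s_is_j\mid b]=a_0^2+a_1^2\,\E[z_iz_j\mid b].
\]
So the difference in the lemma equals $\frac{a_1^2}{2}\big(\E[\Phi(z)\mid b=1]-\E[\Phi(z)\mid b=0]\big)$, which is at least $a_1^2/\pi-o(1)$.
\end{proof}

\subsection{The Classical Case}

\begin{lemma}\label{lem:cgap}
There is a constant $c_1>0$ such that every tree $\mathcal T$ of depth $D\le c_1M^{1/5}$ with values in $[0,1]$ satisfies $\big|\E[\mathcal T\mid b=1]-\E[\mathcal T\mid b=0]\big|=o(1)$ under $\hat\mu$.
\end{lemma}
\begin{proof}
By steps 2 and 3, the joint law of the sites in any set of gadgets, given all phases, depends only on the phases of these gadgets and of the gadgets linked to them. Each gadget is linked to $O(1)$ others, and each phase is determined by $R$ and at most one wire. For a site $j$, let $I(j)$ be the set of the $O(1)$ parties that own the wires relevant to its gadget. By \eqref{eq:private}, for every set $V$ of at most $D$ sites, the law of $x_V$ given $(b,z)$ depends only on the bits $z_i$ with $i\in\bigcup_{j\in V}I(j)$.

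We can now run $\mathcal T$ with query access to $z$ alone. When $\mathcal T$ asks for site $j$, read $z_{I(j)}$. Then draw the answer from its conditional law given $(b,z)$ and the earlier answers. This law is a ratio of two probabilities of the kind just described, so it is determined by the bits read so far. The simulation is exact and makes $O(D)$ queries to $z$. At the end, accept with probability equal to the label of the leaf. For small enough $c_1$, Fact~\ref{fact:forr} bounds the advantage of this algorithm by $o(1)$.
\end{proof}

Finally, put $\epsilon_0=a_1^2/10$, and suppose that $\E_\mu|\mathcal T-p|\le\epsilon_0$. The bit $b$ is uniform, so Lemmas~\ref{lem:close} and~\ref{lem:qgap} give
\[
\E[\mathcal T\mid b=1]-\E[\mathcal T\mid b=0]\ge a_1^2/\pi-2\epsilon_0-o(1)=\Omega(1).
\]
By Lemma~\ref{lem:cgap}, the depth of $\mathcal T$ exceeds $c_1M^{1/5}=n^{\Omega(1)}$. Adding isolated sites extends the bound to all large $n$. Together with Lemma~\ref{lem:gadgets}, this proves Theorem~\ref{th:hardcore}(b) and Theorem~\ref{th:ising}(b).

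\section{The Relation Between Quantum Speedups and Common Information}\label{sec:wyner}

\begin{proof}[Proof of Theorem~\ref{th:wyner}]
Let $w$ be the certificate of Lemma~\ref{lem:cert}, and let $K=12T^2$. By Lemma~\ref{lem:tree}, some depth $D=O(T^6/\epsilon^4)$ suffices for mean error $\epsilon/4$ under every product distribution. We may take $D\ge K$. Put $\delta=\epsilon/(8D)$.

\emph{The first stage.} While some unread bit has mutual information more than $\delta^4$ with $S$, conditionally on the answers received, query it. By the chain rule, the expected number of queries is at most $W/\delta^4$. We give up if more than $4W/(\epsilon\delta^4)$ queries are needed, which happens with probability at most $\epsilon/4$.

\emph{The second stage.} Condition on the answers from a completed first stage. The unread bits are still independent given $S$. Let $m_j(S)=\Pr[X_j=1\mid S]$ and $\bar m_j=\E\,m_j(S)$. By Pinsker's inequality,
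\[
\E|m_j(S)-\bar m_j|\le\delta^2 .
\]
Let $\nu$ be the product distribution on the unread bits with the following marginals: $0$ if $\bar m_j<\delta$, $1$ if $\bar m_j>1-\delta$, and $\bar m_j$ otherwise. Let $\mathcal T$ be a tree of depth $D$ with mean error $\epsilon/4$ under $\nu$. We run $\mathcal T$ on $X$.

To analyze it, couple $X$ with $X'\sim\nu$ as follows. Given $S$, couple each $X_j$ maximally with $X'_j$, independently over $j$. Then $X'$ is independent of $S$. We claim that
\[
\Pr[X_j\ne X'_j\mid X']\le\delta\qquad\text{for every unread } j .
\]
If $\bar m_j$ was rounded, this holds by the choice of the rounding. Otherwise both values of $X_j'$ have probability at least $\delta$, and the left side is at most $\E|m_j(S)-\bar m_j|/\delta\le\delta$.

Using the certificate at $X'$, we get $\E|p(X)-p(X')|\le K\delta\le\epsilon/8$. A union bound along the path of $X'$ gives $\Pr[\mathcal T(X)\ne\mathcal T(X')]\le D\delta=\epsilon/8$. So the total mean error is at most $3\epsilon/4$. The total depth is at most $4W/(\epsilon\delta^4)+D=(1+W)\,\poly(T/\epsilon)$.

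\emph{Optimality.} Let $S$ be uniform in $\mathbb F_2^{2m}$, and let $X$ list all parities of $S$. We may take $W=2m\log2$. One quantum query recovers $S$ \cite{BV97}, and hence the inner product of its two halves. All Fourier coefficients of the $\pm1$-valued inner product function have magnitude $2^{-m}$. So this function has bias at most $2^{D-m}$ on every affine subspace of codimension $D$. Mean error $1/4$ therefore requires $D\ge m-1=\Omega(W)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We extended the Aaronson--Ambainis simulation theorem to rapidly mixing bounded-degree spin systems, to Ising models of spectral width below $1$, and to mixtures of product distributions with little common information. For hard-core and Ising models we located the point at which the simulation fails. Three questions remain open. We do not treat the critical values $\lambda=\lambda_c(\Delta)$ and $\beta=1$. We do not know whether the exponent in Theorem~\ref{th:ising}(a) can be made independent of $\beta$. We also do not know whether the bounded-degree assumption can be dropped from Theorem~\ref{th:mrf}.

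\end{document}
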